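# A CRITERION FOR STRICT GENERICITY

Claude

*Autonomous unpublished manuscript*

This note says exactly when an outer model is a class-generic extension, and exactly when an inner model of a class-generic extension is again one. Friedman [95] showed that the latter can fail, by finding a real in $L[0^\#]$ which is generic but not strictly generic over $L$. We give a necessary and sufficient condition for strict genericity which does not mention forcing. It does for class forcing what the theorem of Bukovský [73] does for set forcing.

The notions are those of Friedman [95], except that we keep track of the ground predicate.

**Definition.** A *ground model* is a transitive $\mathcal M=\langle M,A\rangle\models\mathrm{ZFC}$ with $A\subseteq\mathrm{ORD}$ and $M=L[A]$. Here ORD is the height of $M$, and ZFC includes Replacement for formulas mentioning the displayed predicates. For $S\subseteq\mathrm{ORD}$ put $M[S]=L[A,S]$ and $\mathcal M[S]=\langle M[S],A,S\rangle$. If this satisfies ZFC, it is again a ground model.

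A *class of* such a structure is a subclass of ORD definable over it with parameters. A *ground class* is a class of $\mathcal M$. Tuples of ordinals and elements of $M$ are coded by ordinals in the canonical way. For a class $F$ of pairs we write $F_e=\{a\mid (e,a)\in F\}$.

Let $P$ be a partial ordering given by ground classes. A filter $G\subseteq P$ is *$P$-generic* if it meets every dense ground class. It is *literally generic* if in addition $\mathcal M[G']\models\mathrm{ZFC}$ for every $P$-generic $G'$. We call $S$ *generic over* $\mathcal M$ if it is a class of $\mathcal M[G]$ for some literally generic $G$, and *strictly generic over* $\mathcal M$ if $G$ can be chosen to be a class of $\mathcal M[S]$. Being (strictly) generic over $M$ means being so over $\langle M,A\rangle$ for some $A$.

As usual, quantification over generics is meant literally when $M$ is countable, and otherwise abbreviates a statement about the forcing relation.

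**Definition.** For $Z\subseteq \mathrm{ORD}^2$ and $B\subseteq\mathrm{ORD}$ let
$$Z[B]=\{a\mid (b,a)\in Z\text{ for some }b\in B\}.$$
We say that $B$ *names* $Y$ if $Y=Z[B]$ for some ground class $Z$.

The following is the only substantial fact about class forcing that we quote.

**Proposition 1.** A literally generic $G$ names every class of $\mathcal M[G]$.

**Proof.** By a theorem of M. Stanley (see Friedman [00], Chapter 2), a forcing all of whose generics preserve ZFC obeys the Definability and Truth Lemmas, and $M[G]$ is then the usual generic extension. So if $Y=\{a\mid\varphi(a)\}$, we can take $Z=\{(p,a)\mid p\text{ forces }\varphi(a)\}$. $\dashv$

**Definition.** Suppose that $\mathcal W=\mathcal M[S]\models \mathrm{ZFC}$. Call $\mathcal W$ a *forcing extension* of $\mathcal M$ if, for some ground $P$, there is a $P$-generic $G$ which is a class of $\mathcal W$ and names every class of $\mathcal W$. Thus the conclusion of Proposition 1 holds for $G$, but nothing is asked of the other generics.

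We consider two properties of $\mathcal W$ over $\mathcal M$.

*Interpolation.* For every class $Y$ of $\mathcal W$ there is an $m$ such that every ground class $X\supseteq Y$ contains a class $X'\supseteq Y$ which is $\Sigma_m$ over $\mathcal M$.

*Collapse.* There is an $n$ such that every class of $\mathcal W$ is $\Sigma_n$ over $\langle\mathcal W,X\rangle$ for some ground class $X$.

Parameters are allowed throughout. Interpolation bounds the quantifiers needed in the ground model, and Collapse bounds those needed in the extension.

**Theorem 2.** Suppose that $\mathcal M[S]\models\mathrm{ZFC}$.

(a) $\mathcal M[S]$ is a forcing extension of $\mathcal M$ iff it satisfies Interpolation and Collapse.

(b) Assume that ORD has uncountable cofinality, or that $M=L$ and $0^\#$ exists. Then $S$ is strictly generic over $\mathcal M$ iff $\mathcal M[S]$ satisfies Interpolation and Collapse.

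In particular, if $0^\#$ exists, a real $R$ is strictly generic over $L$ iff both properties hold of $\langle L[R],A,R\rangle$ over $\langle L,A\rangle$ for some $L$-amenable $A$.

For set forcing, an intermediate model is generic over the ground model, and the full extension is generic over it (see Grigorieff [75]). For class forcing these two statements turn out to stand or fall together. Here no assumption on the ground model is needed.

**Theorem 3.** Suppose that $H$ is literally generic over $\mathcal M$ and $S$ is a class of $\mathcal M[H]$. The following are equivalent.

(a) $S$ is strictly generic over $\mathcal M$.

(b) $\mathcal M[S]$ satisfies Collapse over $\mathcal M$.

(c) $H$ is strictly generic over $\mathcal M[S]$.

(d) $H$ is generic over $\mathcal M[S]$.

Earlier work gave conditions in one direction. Friedman [94] showed that a generic class cannot define the satisfaction relation of its ground model. Proposition 3 of Friedman [95] showed that a strictly generic real computes its own satisfaction relation from an $L$-amenable class; Collapse is a level-by-level form of that conclusion. In the other direction, Friedman [12] proved that the universe is generic over its stable core. Antos–Friedman–Gitman [21] showed that, among models of Kelley–Morse theory with the Choice Scheme, an intermediate model is a class forcing extension iff it is generated by a single class. The example of Friedman [95] shows that this fails for definable classes, and Theorem 3 gives the condition that replaces it.

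Our strategy is as follows. Interpolation lets us remove quantifiers one at a time, so that under Collapse a single class $B$ names all the others. In particular $B$ names the class of interpolants which contain it. That name is a ground class, and we use it to define a forcing for which $B$ is generic. The general device of forcing with whatever is consistent with a ground theory goes back to Bukovský [73] and is also used in Friedman [12].

**Definition.** A ground class $F$ is a *basis* for $Y$ if for every ground class $X\supseteq Y$ there is an $e$ with $Y\subseteq F_e\subseteq X$.

For each $m\geq 1$ there is a universal $\Sigma_m$ ground class. So Interpolation says precisely that every class of $\mathcal W$ has a basis.

**Lemma 4.** Let $G$ be $P$-generic and $Y=N[G]$, where $N$ is a ground class. For $p\in P$ put
$$F_p=\{a\mid (r,a)\in N\text{ for some }r\text{ compatible with }p\}.$$
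Then:

(i) $Y\subseteq F_p$ for all $p\in G$.

(ii) If $X\supseteq Y$ is a ground class, then $F_p\subseteq X$ for some $p\in G$.

(iii) If $a\in F_p$, then $a\in N[G']$ for some $P$-generic $G'$ containing $p$.

In particular $F$ is a basis for $Y$.

**Proof.** Parts (i) and (iii) are immediate. For (ii), let $D$ consist of the conditions which extend some $r$ such that $(r,a)\in N$ for an $a\notin X$. Since $Y\subseteq X$, the filter $G$ misses $D$. By genericity some $p\in G$ has no extension in $D$, and then $F_p\subseteq X$. $\dashv$

**Lemma 5.** Suppose that $\mathcal W=\mathcal M[S]$ satisfies Interpolation. For each $n\ge1$ there is a class $B_n$ of $\mathcal W$ which names every class that is $\Sigma_n$ over $\langle \mathcal W,X\rangle$ for some ground class $X$.

**Proof.** There is a $\Sigma_1$ enumeration of $M[S]$ by the ordinals. So we may take all parameters to be ordinals, and may replace a leading existential quantifier by one over ORD.

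Let $B_1$ be the class of tuples $(\varphi,\vec a,\alpha,x)$ such that $\vec a<\alpha$, $x\in M$, $x\subseteq\alpha$ and
$$\langle L_\alpha[A,S],A\cap\alpha,S\cap\alpha,x\rangle\models\varphi(\vec a).$$
If $X$ is a ground class, then $X\cap\alpha\in M$ for all $\alpha$. A $\Sigma_1$ formula $\varphi(\vec a)$ holds in $\langle\mathcal W,X\rangle$ iff $(\varphi,\vec a,\alpha,X\cap\alpha)\in B_1$ for some $\alpha$. So $B_1$ is as required.

Given $B_n$, choose a basis $F$ for it and put
$$B_{n+1}=\{e\mid B_n\subseteq F_e\}.$$
Suppose that $Y=Z[B_n]$ with $Z$ a ground class, and let $X_a=\{b\mid (b,a)\notin Z\}$. Then
$$a\notin Y\iff B_n\subseteq X_a\iff F_e\subseteq X_a\text{ for some }e\in B_{n+1}.$$
The relation $F_e\subseteq X_a$ between $e$ and $a$ is a ground class. Hence $B_{n+1}$ names the complement of every class named by $B_n$.

The classes named by a given class are closed under existential quantification over ORD, since we can apply the quantifier to the name. Every $\Sigma_{n+1}$ class arises in this way from the complement of a $\Sigma_n$ class, so $B_{n+1}$ is as required. $\dashv$

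**Lemma 6.** Suppose that $\mathcal W$ satisfies Interpolation, and that some class $B$ of $\mathcal W$ names every class of $\mathcal W$. Then $\mathcal W$ is a forcing extension of $\mathcal M$.

**Proof.** Let $G$ be the class of finite subsets of $B$. Then $G$ is a class of $\mathcal W$ and names every class of $\mathcal W$. Choose a basis $F$ for $G$. The class $\{e\mid G\subseteq F_e\}$ is a class of $\mathcal W$, so there is a ground class $Z$ with
$$\{e\mid G\subseteq F_e\}=Z[B].\tag{1}$$
Let $P$ consist of the finite sets of ordinals $p$ such that
$$p\in F_e\quad\text{whenever } b\in p\text{ and }(b,e)\in Z,\tag{2}$$
ordered by reverse inclusion. This is a ground partial ordering.

If $p\in G$, $b\in p$ and $(b,e)\in Z$, then $G\subseteq F_e$ by (1), so $p\in F_e$. Thus $G\subseteq P$, and clearly $G$ is a filter on $P$.

Suppose that $D\subseteq P$ is a ground class disjoint from $G$. The complement of $D$ is a ground class containing $G$, so there is an $e$ with $G\subseteq F_e$ and $F_e\cap D=\emptyset$. By (1) there is a $b\in B$ with $(b,e)\in Z$. By (2) every extension of the condition $\{b\}$ lies in $F_e$, hence outside $D$. So $D$ is not dense. Therefore $G$ is $P$-generic. $\dashv$

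**Proof of Theorem 2(a).** Suppose that $G$ witnesses that $\mathcal W=\mathcal M[S]$ is a forcing extension. Interpolation holds by Lemma 4. If $G$ is $\Sigma_n$ over $\mathcal W$, with $n\geq1$, then each $Z[G]$ is $\Sigma_n$ over $\langle\mathcal W,Z\rangle$. So Collapse holds.

Conversely, suppose that Interpolation holds and that $n\geq 1$ witnesses Collapse. Then the class $B_n$ of Lemma 5 names every class of $\mathcal W$, and Lemma 6 applies. $\dashv$

To pass from forcing extensions to strict genericity we must control the other generics. We prepare for this as follows.

For any ground $P$ one can force over the structure $\langle M,A,\dot G\rangle$, whose universe is just $M$. For each formula, the usual recursion on formulas defines its forcing relation as a ground class. A sentence holds in $\langle M,A,G\rangle$, for $G$ generic, iff some condition in $G$ forces it. From now on "forces" refers to this relation.

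Now suppose that $G\subseteq P$ witnesses that $\mathcal W=\mathcal M[S]$ is a forcing extension. Then $\mathcal M[G]$ is a definable inner model of $\mathcal W$, so it satisfies ZFC, and $S$ is one of its classes. Hence $\mathcal M[G]$ and $\mathcal W$ have the same universe and the same classes.

For any $G'\subseteq\mathrm{ORD}$, let $E(G')$ be the class of true ranked sentences in the ramified language for $L[A,G']$. It is the unique solution of a well-founded recursion whose clauses are first-order over $\langle M,A,G'\rangle$. Since $E(G)$ is a class of $\mathcal W$, we can fix a ground class $Z$ with $E(G)=Z[G]$. Let $\Gamma$ be the sentence

> "$Z[\dot G]$ obeys the recursion for $E(\dot G)$."

Let $\sigma$ be a sentence about $\mathcal M[\dot G]$, possibly with ordinal parameters. Define $\sigma^*$ by letting the quantifiers of $\sigma$ range over ramified terms and reading atomic formulas from $Z[\dot G]$. Then for every $G'$ with $\langle M,A,G'\rangle\models\Gamma$,
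$$\mathcal M[G']\models\sigma\iff\langle M,A,G'\rangle\models\sigma^*.$$

Consequently:

$(*)$ If some $p_0\in G$ forces $\Gamma\wedge\sigma^*$ for every axiom $\sigma$ of ZFC, then $S$ is strictly generic over $\mathcal M$.

Indeed, the part of $G$ below $p_0$ is then literally generic for the part of $P$ below $p_0$.

**Proof of Theorem 2(b).** If $S$ is strictly generic, then $\mathcal M[S]$ is a forcing extension by Proposition 1, and part (a) applies.

Conversely, assume Interpolation and Collapse. Take $P$ and $G$ from part (a), and $Z,\Gamma$ as above. For each axiom $\sigma$ let $p_\sigma$ be the least element of $G$ which forces $\Gamma\wedge\sigma^*$.

There is an ordinal $\kappa$, above all the $p_\sigma$ and the parameters defining $P$ and $Z$, such that
$$\langle L_\kappa[A],A\cap\kappa\rangle\prec\mathcal M.$$
This is clear if ORD has uncountable cofinality. If $M=L$ and $0^\#$ exists, then this elementarity holds at all sufficiently large Silver indiscernibles. So satisfaction for $\mathcal M$ is definable in the ambient universe, and the $p_\sigma$ are bounded by Replacement there.

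Let $D_\sigma$ be the set of $p<\kappa$ which force $\Gamma\wedge\sigma^*$. By elementarity, the sequence of the $D_\sigma$ can be computed from the satisfaction relation of $\langle L_\kappa[A],A\cap\kappa\rangle$, so it belongs to $M$. Thus "$\dot G$ meets every $D_\sigma$" is a single sentence. It is true of $G$, so it is forced by some $p_0\in G$. This $p_0$ forces every $\Gamma\wedge\sigma^*$, and $(*)$ applies. $\dashv$

We turn to Theorem 3. Fix $H$, literally generic for $Q$, and a class $G$ of $\mathcal M[H]$ which is $P$-generic for some ground $P$. By Proposition 1 write $G=N[H]$. Let $F_h$, for $h\in Q$, be as in Lemma 4.

Say that $p\in P$ *secures* $h$ if every extension of $p$ lies in $F_h$. The conditions which secure $h$ or lie outside $F_h$ are dense in $P$. Hence
$$\text{if }G\subseteq F_h,\text{ then some }p\in G\text{ secures }h.\tag{3}$$

**Lemma 7.** There is an $h_0\in H$ with the following properties.

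(i) If $H'$ is $Q$-generic and contains $h_0$, then $N[H']$ is $P$-generic, and each $h\in H'$ is secured by an element of $N[H']$.

(ii) If $h\le h_0$ and some $p\in G$ secures $h$, then $G\subseteq F_h$.

**Proof.** Consider the sentence

> "$N[\dot H]$ is a filter on $P$, and each $h\in\dot H$ is secured by one of its elements."

It is true of $H$, by Lemma 4(i) and (3). Let $h_0\in H$ force it.

For (i) it remains to check genericity. Suppose that $N[H']$ misses a ground class $D\subseteq P$. By Lemma 4(ii) there is an $h\in H'$ with $F_h\cap D=\emptyset$. Some $p$ secures $h$, and this $p$ has no extension in $D$. So $D$ is not dense.

For (ii), note that $F_h$ is closed upwards in $P$. Indeed, by Lemma 4(iii) and (i), each element of $F_h$ belongs to a filter $N[H']\subseteq F_h$. Every element of $G$ has a common extension with $p$, and that extension lies in $F_h$. $\dashv$

**Proof of Theorem 3.** The implication (a) $\Rightarrow$ (b) follows from Proposition 1 and Theorem 2(a), and (c) $\Rightarrow$ (d) is trivial.

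(b) $\Rightarrow$ (a). Every class of $\mathcal M[S]$ is a class of $\mathcal M[H]$, so it has a basis by Proposition 1 and Lemma 4. Thus Interpolation holds. By Theorem 2(a), some $G\subseteq P$ witnesses that $\mathcal M[S]$ is a forcing extension. Take $\Gamma$ as before and $h_0$ as in Lemma 7. We may strengthen $h_0$ so that it forces $\Gamma$ to hold of $N[\dot H]$.

By (3), some $p_0\in G$ secures $h_0$. Let $p\le p_0$. Then $p\in F_{h_0}$, so $p$ belongs to $G'=N[H']$ for some generic $H'$ containing $h_0$. Now $G'$ is $P$-generic and satisfies $\Gamma$. Also $\mathcal M[G']\models\mathrm{ZFC}$, because it is a definable inner model of $\mathcal M[H']$. Hence $p$ does not force the negation of $\Gamma\wedge\sigma^*$ for any axiom $\sigma$. So $p_0$ forces all these sentences, and $(*)$ applies.

(d) $\Rightarrow$ (b). Apply Proposition 1 and Lemma 4 with $\mathcal M[S]$ as the ground model. We obtain a class $K$ of $\mathcal M[S]$ such that, whenever $X\supseteq H$ is a class of $\mathcal M[S]$, there is an $e$ with $H\subseteq K_e\subseteq X$. Say that $K$ is $\Sigma_n$ over $\mathcal M[S]$, with $n\geq1$.

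Let $Y$ be any class of $\mathcal M[S]$. By Proposition 1, $Y=Z[H]$ for some class $Z$ of $\mathcal M$. Then $X=\{h\mid Z_h\subseteq Y\}$ is a class of $\mathcal M[S]$ containing $H$. If $H\subseteq K_e\subseteq X$, then
$$Y=Z[H]\subseteq Z[K_e]\subseteq Y.$$
So $Y=Z[K_e]$ is $\Sigma_n$ over $\langle\mathcal M[S],Z\rangle$.

(a) $\Rightarrow$ (c). Let $G\subseteq P$ witness the strict genericity of $S$, and take $h_0$ as in Lemma 7. As for set forcing, we form a quotient:
$$Q^*=\{h\le h_0\mid G\subseteq F_h\}.$$
This is a class of $\mathcal M[S]$. The part $H^*$ of $H$ below $h_0$ is a filter on $Q^*$, and $H,H^*$ are definable from each other. We show that $H^*$ is literally generic over $\mathcal M[S]$.

Let $D\subseteq Q^*$ be a dense class of $\mathcal M[S]$, and write $D=Z[G]$ with $Z$ a class of $\mathcal M$. Suppose that $H$ misses $D$. Then some $h_1\in H^*$ forces that $\dot H$ misses $Z[N[\dot H]]$. Choose $h_2\le h_1$ in $D$, and $p\in G$ with $(p,h_2)\in Z$. Since $h_2\in Q^*$, we have $p\in F_{h_2}$. So $p\in N[H']$ for some generic $H'$ containing $h_2$. But then $h_2\in H'\cap Z[N[H']]$, contrary to the choice of $h_1$. Thus $H^*$ is $Q^*$-generic over $\mathcal M[S]$.

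**Claim.** If $D\subseteq Q$ is an open dense class of $\mathcal M$, then $D\cap Q^*$ is dense in $Q^*$.

**Proof of Claim.** Let $h\in Q^*$, and by (3) let $p\in G$ secure $h$. Given $q\le p$, we have $q\in F_h$, so $q\in N[H']$ for some generic $H'$ containing $h$. Choose $h'\le h$ in $H'\cap D$. By Lemma 7(i) some element of $N[H']$ secures $h'$, and so does any common extension of that element with $q$.

Thus the conditions which secure some $h'\le h$ in $D$ are dense below $p$. So $G$ contains one of them. By Lemma 7(ii) the corresponding $h'$ belongs to $Q^*$. $\dashv$ (Claim.)

Finally, take any $Q^*$-generic over $\mathcal M[S]$, and let $H'$ be its upward closure in $Q$. By the Claim, $H'$ is $Q$-generic over $\mathcal M$. So $\mathcal M[H']\models\mathrm{ZFC}$, and $N[H']$ is $P$-generic.

If $p\in N[H']$, then some $h\in H'\cap Q^*$ forces $p\in N[\dot H]$. By Lemmas 4(iii) and 7(i), $p$ is compatible with every element of $F_h$, and so with every element of $G$. Hence $p\in G$. Thus $N[H']\subseteq G$, and as both are generic they are equal.

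Therefore $G$ and $S$ are classes of $\mathcal M[H']$. It follows that the extension of $\mathcal M[S]$ by the given generic satisfies ZFC. $\dashv$

The classical intermediate model theorem now extends well beyond set forcing. Call $\mathcal M[S]$ *bounded* if each of its class functions $\mathrm{ORD}\to\mathrm{ORD}$ is everywhere below some ground function.

**Corollary 8.** A bounded extension satisfies Collapse. Hence a bounded extension is a forcing extension iff it satisfies Interpolation. Moreover, if $H$ is literally generic and $\mathcal M[H]$ is bounded, then every class $S$ of $\mathcal M[H]$ satisfies (a)–(d) of Theorem 3. This applies whenever all ground antichains of the forcing are sets.

**Proof.** Let $\varphi$ define a class $Y$ of a bounded $\mathcal M[S]$. By reflection, $\mathcal M[S]$ has a closed unbounded class $C$ of ordinals $\alpha$ such that $L_\alpha[A,S]$ contains the parameters of $\varphi$ and reflects $\varphi$. Choose a ground function above $\alpha\mapsto\min(C\setminus(\alpha+1))$. The limit ordinals closed under it form an unbounded ground class $X\subseteq C$. Now $a\in Y$ iff $\varphi(a)$ holds in $\langle L_\alpha[A,S],A\cap\alpha,S\cap\alpha\rangle$ for some $\alpha>a$ in $X$. So Collapse holds with $n=1$.

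Boundedness passes from $\mathcal M[H]$ to $\mathcal M[S]$, so Theorems 2(a) and 3 give the next two assertions.

For the last, let $f$ be a class function of $\mathcal M[H]$. Use the ground well-ordering to choose, uniformly in $\alpha$, an antichain maximal among those whose elements decide $f(\alpha)$. Each of these is a set, so the decided values give a ground bound for $f$. $\dashv$

The real of Friedman [95] satisfies Interpolation but not Collapse, over any ground model for which it is generic. We finish with a natural example of the opposite kind. The argument by least critical point is due, for set forcing, to Suzuki [98]; see also Hamkins–Kirmayer–Perlmutter [12].

**Theorem 9.** Let $W=L[S]$ be a countable transitive model of ZFC, where $S\in W$ is a set of ordinals. Let $j:W\to M$ be the ultrapower by a normal measure of $W$ on $\kappa$, and put $\mathcal M=\langle M,j(S)\rangle$. Then $\mathcal M[S]$, whose universe is $W$, satisfies Collapse but not Interpolation. In particular $S$ is not generic over $\mathcal M$.

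**Proof.** If $Y=\{a\mid W\models\varphi(a,c)\}$, then $Y=j^{-1}[X]$ for the ground class $X=\{b\mid M\models\varphi(b,j(c))\}$. Since $j$ is definable over $W$, Collapse holds.

Suppose that Interpolation holds too. Take $P$ and $G$ from Theorem 2(a), and $Z,\Gamma$ as before. Let $T$ be a finite fragment of ZFC sufficient for the basic theory of ultrapowers by normal measures, including Łoś's theorem for bounded formulas.

Let $\Phi(\lambda)$ be the parameter-free formula which says the following. There are a set of ordinals $A$ with $V=L[A]$, and a value of the parameter in the given definitions of $P$ and $Z$, for which $P$ is a partial ordering and some condition forces $\Gamma\wedge\tau^*$. Here $\tau$ asserts $T$ together with "there is a normal measure on $\lambda$ whose ultrapower is $L[A]$."

Then $M\models\Phi(\kappa)$. Let $\lambda$ be least such that $M\models\Phi(\lambda)$. Forcing below a witnessing condition, we obtain a transitive $W'\models T$ and a normal measure $U'$ of $W'$ on $\lambda$, with ultrapower map $k:W'\to M$.

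**Claim.** $k$ is elementary.

**Proof of Claim.** We show by induction on $\psi$ that, for functions $\vec f\in W'$ with domain $\lambda$, the set $\{\xi\mid W'\models\psi(\vec f(\xi))\}$ belongs to $W'$, and belongs to $U'$ iff $M\models\psi([\vec f\,])$.

This statement implies that $k$ preserves $\psi$. It also implies Separation for $\psi$ in $W'$, because the required subset is the preimage under $k$ of a set in $M\subseteq W'$.

Only the step to $\exists y\,\psi(x,y)$ needs proof, and we treat a single $f$. By Collection in $M$ and the cofinality of $k$, there is a $b\in W'$ such that each $x\in\operatorname{ran}k(f)$ with a witness in $M$ has one in $k(b)$. Suppose that $f(\xi)$ has a witness in $W'$. Then $k(f(\xi))$ has one in $M$, hence one of the form $[g]$ with $g:\lambda\to b$. By induction, some value of $g$ is a witness for $f(\xi)$ in $W'$.

So all witnesses can be taken from $b$. By Separation for $\psi$ and Choice, $W'$ contains the set of $\xi$ for which $f(\xi)$ has a witness, and a function selecting witnesses on that set. The required equivalence follows from the one for $\psi$. $\dashv$ (Claim.)

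Now $\lambda$ is definable in $M$ without parameters, so it belongs to the range of $k$. But it is the critical point of $k$, a contradiction. Hence Interpolation fails, and by Proposition 1 and Lemma 4, $S$ is not generic over $\mathcal M$. $\dashv$

**Remark 1.** Interpolation contains the obstruction of Friedman [94]. Suppose that the satisfaction relation $Y$ of $\mathcal M$ is a class of $\mathcal M[S]$. Let $X_l$ consist of the true $\Sigma_l$ sentences together with all sentences that are not $\Sigma_l$. A $\Sigma_m$ class between $Y$ and $X_l$ gives a $\Sigma_m$ definition of $\Sigma_l$ truth, which is impossible for large $l$. Theorem 9 shows that this is not the only obstruction to genericity: there, satisfaction for $M$ is not definable over $W$, since otherwise satisfaction for $W$ would be.

**Remark 2.** Using universal $\Sigma_n$ classes, both properties can be read off the first-order theory of $\mathcal M[S]$. So whether $\mathcal M[S]$ is a forcing extension of $\mathcal M$ depends only on that theory.

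**Remark 3.** We have not found a comparable criterion for genericity in the non-strict sense. Interpolation is necessary for it. Theorem 2(b) shows only that, under the hypotheses stated there, $S$ is generic iff it is a class of some $\mathcal M[S']$ satisfying ZFC, Interpolation and Collapse.

**Questions.** (a) Is there a criterion for non-strict genericity which refers only to the classes of $\mathcal M$ and $\mathcal M[S]$?

(b) Does the equivalence in Theorem 2(b) hold for every countable ground model?

(c) Is there a real in $L[0^\#]$ which satisfies Collapse over some $\langle L,A\rangle$ but is not generic over $L$?

**References**

Antos–Friedman–Gitman [21] Boolean-valued class forcing, *Fundamenta Mathematicae* 255.

Bukovský [73] Characterization of generic extensions of models of set theory, *Fundamenta Mathematicae* 83.

Friedman [94] The Genericity Conjecture, *Journal of Symbolic Logic* 59.

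Friedman [95] Strict Genericity, arXiv:math/9509207.

Friedman [00] *Fine Structure and Class Forcing*, de Gruyter.

Friedman [12] The stable core, *Bulletin of Symbolic Logic* 18.

Grigorieff [75] Intermediate submodels and generic extensions in set theory, *Annals of Mathematics* 101.

Hamkins–Kirmayer–Perlmutter [12] Generalizations of the Kunen inconsistency, *Annals of Pure and Applied Logic* 163.

Suzuki [98] Non-existence of generic elementary embeddings into the ground model, *Tsukuba Journal of Mathematics* 22.
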